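# Sharper Exponents for Tree Covers and the Asymptotics of the Agreement Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huang, Tan, and Xu proved that covering an $n$-point metric by $k$ trees can require distortion $\Omega_k(n^{1/(k-1)^2})$. We raise this to $\Omega_k(n^{1/(k^2-3k+4)})$, which is stronger for every $k\ge4$. The proof is a new bound on their agreement index. We then show that this index is $(1-o(1))k^2$, so their framework cannot improve the leading term any further. Finally, we construct $k$-tree covers of distortion $O_k(n^{(4+o(1))/k^2}\log n)$. This narrows the gap left by the recent upper bound of Petruschka, Petruschka, and Tzalik to a factor $4+o(1)$ in the exponent.

## 1 Introduction

Let $(X,d)$ be an $n$-point metric space. A *$k$-tree cover of distortion $\alpha$* consists of weighted trees $T_1,\dots,T_k$ on $X$ such that
$$d(x,y)\le\min_t d_{T_t}(x,y)\le\alpha\, d(x,y)\qquad\text{for all }x,y\in X.$$
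Let $\alpha_k(n)$ be the least distortion achievable for all $n$-point metrics. We study the exponent of $n$ in $\alpha_k(n)$ for fixed $k$.

It is known that $\alpha_1(n)=\Theta(n)$ [RR98] and $\alpha_k(n)=\widetilde O(n^{1/k})$ [BFN22]. The first polynomial lower bound for every $k$, with exponent $1/2^{k-1}$, is due to Chen, Tan, and Xu [CTX26a]. Chen, Huang, Tan, and Xu [CHTX26] raised the exponent to $1/(k-1)^2$ for $k\ge3$. They reduced the problem to bounding a topological invariant, the *agreement index* $\operatorname{ind}(p,k)$, which they placed between $\Omega(k^{\log_34})$ and $(k-1)^2-1$.

Petruschka, Petruschka, and Tzalik [PPT26] then proved $\alpha_k(n)\le n^{O(1/k^2)}\log n$ and $\alpha_3(n)=\widetilde O(n^{1/4})$. Their result also forces the index to be $\Omega(k^2)$. Their general construction turns $m$ Ramsey trees into $15\lceil\sqrt m\rceil$ trees when $m$ is a power of two. Solving its recursion exactly gives about $6.83\sqrt m$ trees, and hence an exponent of about $47/k^2$. This leaves two questions.

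*Is the exponent $1/(k-1)^2$ optimal beyond $k=3$? How much more can the agreement index give?*

### 1.1 Our Results

The answer to the first question is negative for every $k\ge 4$.

**Theorem 1.1.** *For every $k\ge2$, we have $\alpha_k(n)=\Omega_k\big(n^{1/(k^2-3k+4)}\big)$.*

The denominator equals $(k-1)^2-(k-3)$. It gives the optimal exponents $1/2$ and $1/4$ for $k=2,3$. For $k=4,5,6$ it gives $1/8$, $1/14$, $1/22$ in place of $1/9$, $1/16$, $1/25$.

The gain is of lower order in $k$. Our second theorem shows that this is unavoidable for any bound obtained through the agreement index.

**Theorem 1.2.** *For every prime $p$, we have $\operatorname{ind}(p,k)\ge(1-o(1))k^2$ as $k\to\infty$, uniformly in $p$. If $p\ge k\ge2$, then $\operatorname{ind}(p,k)\le k^2-3k+3$.*

By [CHTX26, Theorem 7.2], the lower bound also applies to their variants of the index for other finite groups and alphabets. Our third theorem limits what any method can gain.

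**Theorem 1.3.** *We have $\alpha_k(n)=O_k\big(n^{(4+o(1))/k^2}\log n\big)$, where $o(1)\to0$ as $k\to\infty$.*

| | Previous | This paper |
|---|---|---|
| Exponent, lower bound | $1/(k-1)^2$ | $1/(k^2-3k+4)$ |
| Exponent, upper bound | about $47/k^2$ | $(4+o(1))/k^2$ |
| Agreement index, $p\ge k$ | $\Theta(k^2)$ | $(1-o(1))k^2$ |

We do not determine the leading constant of the exponent, which remains between $1$ and $4$. The construction behind Theorem 1.2 does not by itself give a tree cover, because a cover must serve all distance scales at once.

### 1.2 Related Work

**Ramsey tree covers.** In a Ramsey cover, every point has one tree that serves all pairs containing it. The optimal exponent for such covers is $1/k$ [BFN22]. Both [PPT26] and our upper bound recombine trees of this kind.

**Structured metrics.** In $\mathbb R^d$, constant distortion requires exactly $d$ trees [CK26, CTX26b]. The lower bound in [CTX26b] uses many distance scales together, whereas the agreement index concerns one scale.

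### 1.3 Organization

Section 2 outlines the proofs, and Section 3 states the results we use. Section 4 bounds the index from above and proves Theorem 1.1. Section 5 completes Theorem 1.2, and Section 6 proves Theorem 1.3.

## 2 Technical Overview

### 2.1 Removing One Coordinate Almost for Free

The agreement complex parametrizes distributions on words of length $k$ that pairwise agree somewhere. To bound its index, one covers it by few open sets that map equivariantly to $\mathbb Z_p$. The proof in [CHTX26] spends $k-2$ sets on each coordinate. Outside these sets, all marginals are flat.

We spend only one set on the last coordinate. Outside that set, two random words differ in the last coordinate with positive probability, and then they must agree elsewhere. In each other coordinate we flatten the probabilities of these agreements instead of the marginals. A reverse triangle inequality shows that this costs no more than flattening a marginal.

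### 2.2 Near-Designs That Move Continuously

To bound the index from below, we need pairwise agreeing words that vary continuously over a simplex of dimension almost $k^2$. Two typical words can then afford little more than one agreement, as in a block design.

We build the words in $R$ successive groups. A new word must meet the earlier ones, and finding it is a near-perfect matching problem in a hypergraph. For a single parameter value, the Rödl nibble solves such problems [Röd85, Kah96]. We prove a continuous version. In general position, only $O(k^2)$ decisions are unresolved at any parameter value. This is negligible if the new group has $bk$ words for a large constant $b$. A few extra coordinates repair the missed pairs, and recursion handles the pairs within a group.

### 2.3 Rows, Representatives, and Hall's Theorem

For the upper bound we arrange random Ramsey trees in rows. Each point uses all trees of its own row and one representative from each of certain other rows. This is the pattern of a crumbling wall quorum system [PW97]. Here the representatives must also occupy distinct output trees. We place the rows pseudorandomly, and Hall's theorem then accommodates all but a bounded number of representatives. The rest are handled by $o(k)$ extra trees.

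## 3 Preliminaries

Write $[k]=\{1,\dots,k\}$ and $x_+=\max(x,0)$.

### 3.1 The Agreement Index

Let $p$ be prime and $G=\mathbb Z_p$. The faces of the *agreement complex* $I_{p,k}$ are the subsets of $G^k$ in which every two words agree in some coordinate. A point of $|I_{p,k}|$ is a probability distribution supported on a face. The group acts by adding the same element to all coordinates.

Let $E_dG$ be the join of $d+1$ copies of $G$. Its points are convex combinations $\sum_i z_i\,(i,g_i)$, and $G$ translates the $g_i$. The *agreement index* $\operatorname{ind}(p,k)$ is the least $d$ admitting a continuous equivariant map $|I_{p,k}|\to|E_dG|$.

**Theorem 3.1** ([CHTX26, Theorem 4.3]). *If $k\ge2$ and $d=\operatorname{ind}(p,k)$, then $\alpha_k(n)=\Omega_{p,k}(n^{1/(d+1)})$.*

**Theorem 3.2** ([Dol83]). *There is no continuous equivariant map $|E_{d+1}G|\to|E_dG|$.*

### 3.2 Hypergraphs

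Edges are nonempty, and parallel edges are allowed. The *rank* is the largest edge size. The *codegree* of two vertices is the number of edges containing both. Cycles are Berge cycles, so two edges sharing two vertices form a cycle of length two. For nonnegative edge weights $f$, the *load* of a vertex $v$ is $\sum_{e\ni v}f_e$. A *fractional matching* has all loads at most $1$.

### 3.3 Ultrametrics

A point $x$ is *$\alpha$-good* for an ultrametric $\rho\ge d$ if $\rho(x,y)\le\alpha\,d(x,y)$ for all $y$.

**Theorem 3.3** ([MN07]). *There is an absolute constant $c_0$ such that, for every $\alpha\ge c_0$, every $n$-point metric has a random ultrametric $\rho\ge d$ for which each point is $\alpha$-good with probability at least $n^{-c_0/\alpha}$.*

By Steiner point removal [Gup01], every ultrametric $\rho$ on $X$ has a tree $T$ on $X$ with $\rho\le d_T\le8\rho$.

## 4 Upper Bound on the Agreement Index

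For $x\in\mathbb R_{\ge0}^G$, put
$$Q(x)=\sum_{a\ne a'}x_ax_{a'}=\|x\|_1^2-\|x\|_2^2 .$$
The next lemma is the reverse triangle inequality for this form.

**Lemma 4.1.** *For nonnegative vectors $x^1,\dots,x^r$, we have $\sum_j\sqrt{Q(x^j)}\le\sqrt{Q(\sum_jx^j)}$.*

*Proof.* The vector $(\sqrt{Q(x^j)},x^j)$ has Euclidean norm $\|x^j\|_1$. The triangle inequality for their sum gives
$$\Big(\sum_j\sqrt{Q(x^j)}\Big)^2+\Big\|\sum_jx^j\Big\|_2^2\le\Big\|\sum_jx^j\Big\|_1^2.\qquad\square$$

**Theorem 4.2.** *If $p\ge k\ge2$, then $\operatorname{ind}(p,k)\le k^2-3k+3$.*

*Proof.* We cover $|I_{p,k}|$ by $k^2-3k+4$ invariant open sets $U_j$, each with a continuous equivariant map $f_j:U_j\to G$. This suffices: an invariant partition of unity $(\lambda_j)$ gives the equivariant map $\mu\mapsto\sum_j\lambda_j(\mu)\,(j,f_j(\mu))$ into $|E_{k^2-3k+3}G|$.

*(i) The sets.* Fix $\mu\in|I_{p,k}|$, and let $w,w'$ be independent samples from $\mu$. Let $\pi$ be the distribution of $w_k$. The first set is $U_0=\{\mu:\max_a\pi_a>1/2\}$, mapped to the most likely symbol.

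For $t\in[k-1]$ and $c\in G$, define
$$x^{t,c}_a=\Pr[w_t=c,\ w_k=a],\qquad h_{t,c}=\sqrt{Q(x^{t,c})}.$$
Then $h_{t,c}^2=\Pr[w_t=w'_t=c,\ w_k\ne w'_k]$. These functions are continuous, and $h_{t,c+g}(g\mu)=h_{t,c}(\mu)$.

Put $s_1=k$, and $s_t=k-1$ for $2\le t\le k-1$. For $1\le i<s_t$, let $U_{t,i}$ be the set where the $i$-th largest of the numbers $(h_{t,c})_{c\in G}$ strictly exceeds the $(i+1)$-st. On $U_{t,i}$, the set of the $i$ top symbols is locally constant and equivariant. Since $0<i<p$ and $p$ is prime, $G$ acts freely on the $i$-subsets of $G$. Choosing orbit representatives therefore gives the required map to $G$.

The total number of sets is $1+(k-1)+(k-2)^2=k^2-3k+4$.

*(ii) They form a cover.* Suppose $\mu$ lies in none of them. Then $Q(\pi)\ge1/2$. For each $t$, the $s_t$ largest values $h_{t,c}$ are equal. Since $\sum_cx^{t,c}=\pi$, Lemma 4.1 gives $\sum_ch_{t,c}\le\sqrt{Q(\pi)}$. Hence
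$$\sum_ch_{t,c}^2\le\Big(\max_ch_{t,c}\Big)\sum_ch_{t,c}\le\frac{Q(\pi)}{s_t}.$$
Whenever $w_k\ne w_k'$, the two words agree in an earlier coordinate. Thus
$$Q(\pi)=\Pr[w_k\ne w'_k]\le\sum_{t,c}h_{t,c}^2\le\Big(\frac1k+\frac{k-2}{k-1}\Big)Q(\pi)<Q(\pi),$$
a contradiction. $\square$

*Proof of Theorem 1.1.* Take the least prime $p\ge k$, and combine Theorems 3.1 and 4.2. $\square$

## 5 Lower Bound on the Agreement Index

### 5.1 Teams and Reduction

Let $\Delta_m=\{z\in\mathbb R_{\ge0}^m:\sum_i z_i=1\}$. The following is a continuous form of the schemes in [CHTX26, Section 6].

**Definition 5.1.** A *selector* is a locally constant map $s$ from an open, possibly empty, subset of $\Delta_m$ to $[m]$, satisfying $z_{s(z)}>0$. A *player of width $k$* is a list of $k$ selectors together with an open set, its *domain*. Two players *agree at $z$* if, for some $t$, their $t$-th selectors are both defined at $z$ and equal there.

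A *team* is a finite set of players of the same width whose domains cover $\Delta_m$. Two teams are *compatible* if each player of one agrees with each player of the other throughout the intersection of their domains. Let $\kappa(m)$ be the least width of a team compatible with itself.

A single player whose $t$-th selector equals $t$ on $\{z_t>0\}$ shows that $\kappa(m)\le m$. Restriction to a face shows that $\kappa$ is nondecreasing.

**Lemma 5.2.** *If $\kappa(m)\le k$, then $\operatorname{ind}(p,k)\ge m-1$ for every prime $p$.*

*Proof.* Take a self-compatible team, padded to width $k$ with empty selectors. Shrink the domains to closed sets $F_P$ that still cover $\Delta_m$. For each $z$, choose a player $P(z)$ with $z\in F_{P(z)}$. Let $\phi_t(z)$ be the value of its $t$-th selector at $z$. If that value is undefined, use any $i$ with $z_i>0$.

Each $z_0$ has a neighborhood that meets only those $F_P$ containing $z_0$, and on which every selector defined at $z_0$ is defined and constant. For $z,z'$ in this neighborhood, $P(z)$ and $P(z')$ agree at $z_0$. So $\phi_t(z)=\phi_t(z')$ for some $t$. By compactness, this holds for all sufficiently close $z,z'$.

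Assign the word $(g_{\phi_1(z)},\dots,g_{\phi_k(z)})$ to the point $\sum_iz_i\,(i,g_i)$ of $|E_{m-1}G|$. This assignment is equivariant. In a sufficiently fine iterated barycentric subdivision, adjacent vertices are close and lie in a common face of $E_{m-1}G$, so their words agree. We obtain an equivariant simplicial map to $I_{p,k}$, and Theorem 3.2 gives the bound. $\square$

The main step is to construct many teams that need only be compatible with each other.

**Proposition 5.3.** *Fix $R\ge2$ and $0<\varepsilon<1/10$. For all large $k$ and all $m\le(1-4\varepsilon)k^2$, there are $R$ pairwise compatible teams on $\Delta_m$ of width $k+R\lceil\varepsilon k/R\rceil$.*

*Proof of Theorem 1.2.* The upper bound is Theorem 4.2. For the lower bound we use a recursion like the bipartite reduction in [PPT26].

Split $[m]$ into $R$ parts of size at most $\lceil m/R\rceil$. On the open set where part $r$ has positive mass, normalize the coordinates in that part and pull back a self-compatible team of width $\kappa(\lceil m/R\rceil)$. Concatenate each pulled-back player with each player of the $r$-th team from Proposition 5.3, intersecting their domains.

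Over all $r$, the resulting players form a self-compatible team. Indeed, players with equal $r$ agree in the pulled-back coordinates, and players with different $r$ agree in the others. For fixed $R$ we obtain
$$\kappa(m)\le(1+o(1))\sqrt m+\kappa(\lceil m/R\rceil).$$
Iteration gives $\limsup_m\kappa(m)/\sqrt m\le(1-R^{-1/2})^{-1}$. Since $R$ is arbitrary, $\kappa(m)\le(1+o(1))\sqrt m$. Now apply Lemma 5.2. $\square$

### 5.2 Continuous Rounding of Fractional Matchings

All weights in this subsection are functions of $z\in\Delta_m$, and inequalities between them hold pointwise. We start with a standard general position fact; compare [EO38].

**Lemma 5.4.** *Suppose $U_e^0\cup U_e^1=\Delta_m$ for finitely many pairs of open sets. There are continuous $\beta_e:\Delta_m\to[0,1]$ with $\{\beta_e>0\}\subseteq U_e^1$ and $\{\beta_e<1\}\subseteq U_e^0$, such that at each point fewer than $m$ of them lie in $(0,1)$.*

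*Proof.* Choose polynomials $\varphi_e$ that are below $1/3$ outside $U_e^1$ and above $2/3$ outside $U_e^0$. Any $m$ of them map the $(m-1)$-dimensional simplex onto a null set in $\mathbb R^m$. So for generic $\theta_e\in(1/3,1/2)$, no point satisfies $m$ of the equations $\varphi_e=\theta_e$. By compactness, there is $0<\xi<1/6$ such that no point satisfies $m$ of the inequalities $|\varphi_e-\theta_e|\le\xi$. Let $\beta_e$ be $(\varphi_e-\theta_e)/\xi$, truncated to $[0,1]$. $\square$

The next proof uses the familiar online matching rule with exact marginals on trees (see [KLSST22]). We derandomize it by conditional expectations along a distance coloring, as in [GHK18].

**Lemma 5.5.** *For all $B,D$ there are $\gamma,C$ with the following property. Let $H$ have rank at most $B$, degrees at most $D$, and no cycle of length at most $\gamma$. Let $0<\eta<1$, let $f:\Delta_m\to[0,\eta^B]^H$ be continuous with loads at most $1-\eta$, and let $c:\Delta_m\to\mathbb R^H$ be continuous. Then there is a continuous fractional matching $f'$ such that, at every point:*

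- *$\operatorname{supp}f'\subseteq\operatorname{supp}f$;*
- *$\langle c,f'\rangle\ge\langle c,f\rangle-1$;*
- *at most $Cm$ coordinates of $f'$ lie in $(0,1)$.*

*Proof. (i) A random matching.* Properly color the edges with $T=BD$ colors, and put $\gamma=2T$. Write $e'<e$ if $e'$ has the smaller color. Give each edge an independent coin with heads probability
$$\beta_e=f_e\Big/\prod_{v\in e}\Big(1-\sum_{e'\ni v,\ e'<e}f_{e'}\Big)\le1 .$$
Process the colors in increasing order. Accept an edge if its coin shows heads and it meets no previously accepted edge.

Whether $v\in e$ is still uncovered when $e$ is processed depends only on coins along paths of decreasing color from $v$. For different $v\in e$ these sets of coins are disjoint, since otherwise $e$ would lie on a cycle of length at most $2T$. By induction on the color, $e$ is accepted with probability exactly $f_e$.

*(ii) Derandomization.* For arbitrary coin probabilities $\beta$, let $F_e(\beta)$ be the probability that $e$ is accepted. The vector $F(\beta)$ is a fractional matching. Each $F_e$ is multiaffine and involves only coins at distance less than $T$ from $e$ in the line graph.

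Partition the coins into $O_{B,D}(1)$ classes, with mutual distances at least $2T$ within each class. Then $\Phi=\langle c,F(\beta)\rangle$ is affine in the variables of any one class jointly.

We replace the probabilities one class at a time. For $e$ in the current class, let $h_e=\partial\Phi/\partial\beta_e$ at the current probabilities. This is a continuous function of $z$. With $\zeta=1/|H|$, the open sets
$$U_e^1=\{\beta_e>0,\ h_e>-\zeta\},\qquad U_e^0=\{h_e\beta_e<\zeta\}$$
cover $\Delta_m$. Let $\beta'_e$ be the functions from Lemma 5.4. Then
$$h_e(\beta'_e-\beta_e)=\beta'_e\,h_e(1-\beta_e)-(1-\beta'_e)\,h_e\beta_e\ge-\zeta .$$
Over all classes, $\Phi$ therefore decreases by at most $1$.

Put $f'=F(\beta')$. If $f'_e>0$, then $\beta'_e>0$, so $\beta_e>0$ and $f_e>0$. At each point, only $O_{B,D}(m)$ coins remain random. Each of them affects $O_{B,D}(1)$ coordinates of $f'$. $\square$

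We now remove the degree and girth assumptions by sampling.

**Lemma 5.6.** *For every positive integer $B$ and every $\delta>0$, there are $L,b_0$, and for every integer $b\ge b_0$ there is $B'$, such that the following holds for all large $k$ and all $m\le k^2$.*

*Let $H$ have at most $Bk$ vertices, rank at most $B$, degrees at most $Bk$, and codegrees at most $B\sqrt k$. Let $f:\Delta_m\to[0,B/k]^H$ be a continuous fractional matching, and let $c:\Delta_m\to[0,B]^H$ be continuous. Put $N=bk$. Form $\widetilde H_1,\dots,\widetilde H_N$ by keeping each edge in each sample independently with probability $L/k$.*

*With probability at least $1/2$, there are $H_u\subseteq\widetilde H_u$ and continuous $g^u:\Delta_m\to[0,1]^H$ such that:*

- *(a) each $H_u$ has degrees at most $B'$, and each edge belongs to at most $B'$ of the $H_u$;*
- *(b) at every point, $\operatorname{supp}g^u$ is a matching contained in $H_u\cap\operatorname{supp}f$;*
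- *(c) at every point, $\frac1N\sum_u\langle c,g^u\rangle\ge\langle c,f\rangle-\delta k$.*

*Proof.* Choose $\eta$ small in terms of $B$ and $\delta$. Take $L\ge\max(9B\eta^{-2},B\eta^{-B})$ and an integer $D\ge3B^2L/\eta$. Let $\gamma,C$ come from Lemma 5.5. Finally take $b_0\ge\max(B,4BC/\delta)$ and $B'\ge\max(D,3bL/\eta)$. Note that $C$ does not depend on $b$.

*(i) Sampling.* Write $H(v)$ for the set of edges containing $v$. For $F\subseteq H(v)$ and $Y\subseteq[N]$, the variable $\sum_{u\in Y}|F\cap\widetilde H_u|$ is binomial with mean at most $BLN$. By Chernoff's bound, it deviates from its mean by more than $\eta LN$ with probability at most $2e^{-3N}$. There are at most $Bk\,4^N$ triples $(v,F,Y)$. So with probability $1-o(1)$, no such deviation occurs.

In that case, for every vertex $v$ and every $\omega\in[0,B/k]^H$,
$$\sum_u\Big|\frac kL\sum_{e\in\widetilde H_u(v)}\omega_e-\sum_{e\in H(v)}\omega_e\Big|\le2B\eta N.\tag{1}$$
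Indeed, by convexity it suffices to consider $\omega\in\{0,B/k\}^H$. For these, treat the positive and the negative deviations separately.

*(ii) Cleaning.* Obtain $H_u$ from $\widetilde H_u$ by deleting every edge that

- contains a vertex of degree more than $D$ in $\widetilde H_u$,
- lies on a cycle of length at most $\gamma$ in $\widetilde H_u$, or
- belongs to more than $B'$ samples.

Given $e\in\widetilde H_u$, Markov's inequality bounds the probabilities of the first and third events by $\eta/3$ each. By the codegree bound, $e$ lies on $O(k^{j-2}\sqrt k)$ cycles of length $j$ in $H$. So the second event has probability $O(k^{-1/2})$. Since $|H|\le B^2k^2$, with probability at least $3/4$ we make at most $4\eta B^2LNk$ deletions in total. Property (a) holds by construction.

*(iii) Weights.* Put $\tilde f^u_e=(k/L)f_e$ on $\widetilde H_u$, with loads $\lambda^u_v$. Define
$$f^u_e=\frac{(1-\eta)\tilde f^u_e}{\max(1,\max_{v\in e}\lambda^u_v)}\qquad(e\in H_u),$$
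and put $f^u_e=0$ elsewhere. These weights are continuous, are at most $\eta^B$, and have loads at most $1-\eta$.

Summed over $u$, the division loses weight at most $\sum_{u,v}(\lambda^u_v-1)_+\le2B^2\eta Nk$, by (1). The deletions lose at most $4B^3\eta Nk$, and the factor $1-\eta$ loses at most $B\eta Nk$. Applying (1) to $\omega_e=c_ef_e/(B|e|)$ and summing over $v$ gives
$$\sum_u\langle c,\tilde f^u\rangle\ge N\langle c,f\rangle-2B^3\eta Nk.$$
For small enough $\eta$, it follows that $\frac1N\sum_u\langle c,f^u\rangle\ge\langle c,f\rangle-\delta k/2$.

*(iv) Rounding.* Apply Lemma 5.5 once, to the disjoint union of all the $H_u$. Let $(g^u)_u=(2f'-1)_+$. Two intersecting edges cannot both have weight above $1/2$, which proves (b). Passing from $f'$ to $(2f'-1)_+$ changes at most $Ck^2$ coordinates. The additional loss in the average is therefore at most $(1+BCk^2)/N\le\delta k/2$. This proves (c). $\square$

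### 5.3 Construction of the Teams

We prove Proposition 5.3. Put
$$M=\lceil\varepsilon^{-2}\rceil,\qquad q=\lceil\varepsilon k\rceil,\qquad h=\lceil\varepsilon k/R\rceil .$$
For $z\in\Delta_m$, let $Z_i=z_1+\dots+z_i$ and $J_i=[Z_{i-1},Z_i]$.

**Labels.** Divide $[0,1]$ into $kq$ equal cells, and give $q$ cells to each $t\in[k]$. Let $A_t$ consist of the *labels* $a=(K,j)$, where $K$ is a cell of $t$ and $j\in\mathbb Z_M$. With $\ell_{K,i}=k\cdot\operatorname{length}(K\cap J_i)$, define
$$x_a=\Big(2\max_{i\equiv j}\ell_{K,i}-\sum_{i\equiv j}\ell_{K,i}\Big)_+ ,$$
where an empty maximum is $0$. This function is continuous. Where it is positive, the maximizing index is unique and defines a selector $s_a$. We have
$$|A_t|\le Mk,\qquad x_a\le M/k,\qquad\sum_{a\in A_t}x_a\le1 .$$

Let $n_K$ count the indices $i<m$ with $Z_i$ in the interior of $K$. Then $K$ is covered by $n_K+1$ consecutive intervals $J_i$. If $n_K<M$, their indices have distinct residues, so the labels of $K$ contribute at least $q^{-2}/(n_K+1)$ to $\sum_ax_a^2$. In every case they contribute at least $q^{-2}\big(\frac1{n_K+1}-\frac1M\big)$. Since $\sum_Kn_K<m$, the Cauchy–Schwarz inequality gives, for large $k$,
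$$\sum_ax_a^2\ge\frac{k^2}{m+kq}-\frac k{qM}\ge1+2\varepsilon.\tag{2}$$

**Private selectors.** We will create groups $V_1,\dots,V_R$ of objects called *atoms*. Each atom $v$ receives numbers $\theta_{v,1},\dots,\theta_{v,h}\in(0,1)$, all distinct within its group. Define $s_{v,j}(z)=i$ when $\theta_{v,j}$ lies in the interior of $J_i$.

Take $\xi>0$ smaller than half the least gap between the numbers of the group, and put
$$\chi_v=\sum_{j\in[h]}\min\Big(1,\ \min_i|\theta_{v,j}-Z_i|/\xi\Big).$$
The function $\chi_v$ is continuous, and at least $\chi_v(z)$ of the selectors $s_{v,j}$ are defined at $z$. Within a group, at most $m$ summands are below $1$ at any point. Hence, in each group and at each point,
$$\#\{v:\chi_v\le h/2\}\le2m/h\le2Rk/\varepsilon.\tag{3}$$

**The invariant.** Each atom $v$ has a fixed list $C_v$ of labels, continuous functions $y_{v,a}:\Delta_m\to[0,1]$, and an open set $W_v$. We say that $v$ *holds* $a$ where $y_{v,a}>0$. Put $\operatorname{val}_v=\sum_ax_ay_{v,a}$.

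Let $V$ be the union of the groups built so far, initially empty. We maintain four properties, with a constant $B$ independent of $k$ and $m$.

1. $|V|\le Bk$. Each label lies in at most $B$ lists, and each list has at most $B$ labels from each $A_t$. The lists of two different atoms share at most $\sqrt k$ labels.
2. An atom $v$ holds $a$ only if $a\in C_v$ and $x_a>0$. At any point it holds at most one label from each $A_t$. In particular, $\operatorname{val}_v\le M$.
3. The sets $W_v$ of each group cover $\Delta_m$. On $W_v$ we have $\operatorname{val}_v>1$ and $\chi_v>h/2$.
4. At any point of $W_u$, fewer than $h/2$ atoms $v$ of earlier groups both satisfy $\operatorname{val}_v\ge1$ and hold no label in common with $u$.

**Adding a group.** Define a hypergraph $H$ on $V\sqcup[k]$. For $a\in A_t$, put $V_a=\{v\in V:a\in C_v\}$. For each $S\subseteq V_a$, include an edge $(a,S)$ with vertex set $S\cup\{t\}$. Also include $k$ singleton edges, called *loops*, at each $v\in V$.

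Write $\bar y_{v,a}=y_{v,a}/\max(1,\operatorname{val}_v)$, and set
$$f_{a,S}=x_a\prod_{v\in S}\bar y_{v,a}\prod_{v\in V_a\setminus S}(1-\bar y_{v,a}).$$
Give each loop at $v$ the weight $(1-\operatorname{val}_v)_+/k$. Every $v\in V$ now has load exactly $1$, and every $t\in[k]$ has load at most $1$.

With $\Lambda=2MR/\varepsilon$, put $c_{a,S}=kx_a+\Lambda|S|$, and put $c_e=\Lambda$ on loops. Then
$$\langle c,f\rangle=k\sum_ax_a^2+\Lambda|V| .$$

By Property 1, the hypotheses of Lemma 5.6 hold with a constant depending only on $B,\varepsilon,R$. Apply the lemma with $\delta=\varepsilon$ and $b>2RM/\varepsilon^2$. Its indices $u\in[bk]$ are the new atoms. Let $C_u$ consist of the labels of edges in $H_u$, and put $y_{u,a}=\sum_Sg^u_{a,S}$. Conclusion (b) gives Property 2.

Conclusion (a) gives Property 1 with a larger constant, except for the overlaps of lists. Each label occurs in $\widetilde H_u$ with probability $O(1/k)$, independently over labels and over $u$. There are $O(k^2)$ labels, and old lists have size $O(k)$. So each overlap involving a new list is bounded by a sum of independent indicators with mean $O(1)$. By Chernoff's bound, all overlaps are at most $\sqrt k$ with probability $1-o(1)$. Fix samples for which this and the conclusion of Lemma 5.6 both hold.

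Define $\operatorname{def}_u=|V|-\sum_eg^u_e\,|e\cap V|$. This is at least the number of vertices in $V$ missed by the matching $\operatorname{supp}g^u$. Put
$$\Psi_u=k\operatorname{val}_u-\Lambda\operatorname{def}_u=\langle c,g^u\rangle-\Lambda|V| .$$
By (2) and conclusion (c), the average of $\Psi_u$ is at least $(1+\varepsilon)k$ everywhere. Also $\Psi_u\le Mk$. Let
$$W_u=\{\Psi_u>k\}\cap\{\chi_u>h/2\}.$$
At a point outside all the $W_u$, inequality (3) would bound the average by $k+Mk\cdot2R/(\varepsilon b)<(1+\varepsilon)k$. So these sets cover $\Delta_m$. On $W_u$ we have $\operatorname{val}_u>1$, which proves Property 3. We also have $\operatorname{def}_u<Mk/\Lambda\le h/2$ there.

Suppose $\operatorname{val}_v\ge1$ and the matching of $u$ covers $v$. The loops at $v$ have weight zero, so the covering edge is some $(a,S)$ with $v\in S$ and $f_{a,S}>0$. Then both $u$ and $v$ hold $a$. This proves Property 4.

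**From atoms to players.** Use $k$ main coordinates and $R$ blocks of $h$ further coordinates. For $u\in V_r$ and $z_0\in W_u$, define a player as follows. Its $t$-th main selector equals $s_a$ wherever $u$ holds $a\in A_t$. Its $r$-th block is $s_{u,1},\dots,s_{u,h}$.

Call an atom $v$ of an earlier group *missed* if $z_0\in\overline{W_v}$ and $v$ holds no label in common with $u$ at $z_0$. By Properties 3 and 4, fewer than $h/2$ atoms are missed. Each of them has at least $h/2$ private selectors defined at $z_0$. So we can greedily choose distinct indices $j(v)$ with $s_{v,j(v)}$ defined at $z_0$. Put this selector in position $j(v)$ of the block belonging to the group of $v$. Leave the remaining selectors empty.

The domain of the player is a small neighborhood of $z_0$ in $W_u$. Choose it to avoid every $\overline{W_v}$ that does not contain $z_0$. Choose it also so that all labels held at $z_0$ remain held, and all copied selectors remain defined.

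By compactness, finitely many such players from $V_r$ form a team. Every player derived from an earlier atom $v$ has its domain in $W_v$ and contains the main and private selectors of $v$. Our player therefore agrees with it throughout their common domain. The $R$ teams are pairwise compatible, which proves Proposition 5.3. $\square$

## 6 Upper Bound on the Distortion

Fix a large integer $q$, put $\varepsilon=q^{-2}$ and $C=q^4$, and let $k$ be large in terms of $q$. We construct $k+O(k^{2/3}\log k)$ trees of distortion $O_k(n^{1/m}\log n)$, where $m\ge(1/4-O(1/q))k^2$. Since $q$ is arbitrary, this implies Theorem 1.3.

### 6.1 Rows and Their Ultrametrics

For each $(i,j)\in[q-1]^2$, create $\lfloor k/q^2\rfloor$ *rows* $a$ with parameters $\tau_a=1-i/q$ and $\sigma_a=j/q$. There are at most $k$ rows. For every row $a$ and every $s\ge0$,
$$\#\{a':\tau_{a'}\ge\tau_a,\ \sigma_{a'}\le s\}\le(1-\tau_a)sk.\tag{4}$$

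**Lemma 6.1.** *There are sets $P_a\subseteq[k]$ such that, for every $Z\subseteq[k]$, all but at most $C$ rows satisfy $\big||P_a\cap Z|-\tau_a|Z|\big|\le\varepsilon k$.*

*Proof.* Include each element in $P_a$ independently with probability $\tau_a$. By Hoeffding's inequality, the failure probability is at most $2^kk^C(2e^{-2\varepsilon^2k})^C=o(1)$. $\square$

A *slot* is a pair $(a,t)$ with $t\in P_a$. Put
$$\lambda_a=(\sigma_a\tau_a+2/q)k,\qquad m=\Big\lfloor\sum_a(|P_a|-\lambda_a)\Big\rfloor .$$
Lemma 6.1 with $Z=[k]$ gives
$$m\ge k\sum_a\tau_a(1-\sigma_a)-O(k^2/q)\ge(1/4-O(1/q))k^2 .$$

For each slot $c$, independently sample an ultrametric $\rho_c$ from Theorem 3.3. The probability that some point fails to be $\alpha$-good for at least $m$ slots is at most $n2^{k^2}(c_0\ln n/\alpha)^m$. This is below $1$ for some $\alpha=O_k(n^{1/m}\log n)$. Fix ultrametrics for which no point does so.

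By the choice of $m$, every point $x$ has a row $a$ in which it is good for at least $\lambda_a$ slots. Assign $x$ to one such row, and let $X_a$ be the set of points assigned to $a$. For $x\in X_a$, let $S(x)\subseteq P_a$ consist of those $t$ for which $x$ is good for $(a,t)$. Providing many good choices in this way follows an idea of Ostrand [Ost65].

We recombine the ultrametrics using the labeling and pivot argument of [PPT26]. In each output tree, every point chooses at most one slot. Two points choosing the same slot $c$ get distance $\rho_c(x,y)$. All other distinct pairs get a common large distance. This defines an ultrametric dominating $d$, which we convert to a tree.

Call a pair $x,y$ *served* if both choose the same slot $c$ in some tree, and some point $z$ that is good for $c$ lies within distance $d(x,y)$ of $x$ or of $y$. In that case
$$\rho_c(x,y)\le\max\big(\rho_c(x,z),\rho_c(z,y)\big)\le2\alpha\,d(x,y).$$
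Serving all pairs therefore gives distortion at most $16\alpha$.

### 6.2 The Main Trees

The main trees are indexed by $[k]$. Each $x\in X_a$ chooses $(a,t)$ in tree $t$, for every $t\in P_a$. This serves all pairs within a row.

Call a point $z$ *typical for $a$* if $|S(z)\cap P_a|\le\tau_a|S(z)|+\varepsilon k$. By Lemma 6.1, each point is typical for all but at most $C$ rows.

Fix $x\in X_a$. Consider every row $a'\ne a$ that has $\tau_{a'}\ge\tau_a$ and contains a point typical for $a$. Let $z_{a'}$ be the nearest such point to $x$, and put $L_{a'}=S(z_{a'})\setminus P_a$.

**Lemma 6.2.** *After at most $C$ of the sets $L_{a'}$ are discarded, the rest have distinct representatives.*

*Proof.* Since $1-\tau_a\ge1/q$, typicality gives
$$|L_{a'}|\ge(1-\tau_a)\lambda_{a'}-\varepsilon k\ge(1-\tau_a)\sigma_{a'}\tau_{a'}k+\varepsilon k .$$
Take any subfamily, and let $Z$ be its union. All but at most $C$ of its members satisfy
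$$|L_{a'}|\le|P_{a'}\cap Z|\le\tau_{a'}|Z|+\varepsilon k .$$
For these members, $\sigma_{a'}\le|Z|/((1-\tau_a)k)$. By (4), there are at most $|Z|$ of them. So the subfamily has at most $|Z|+C$ members, and the defect form of Hall's theorem applies. $\square$

If $t$ represents $L_{a'}$, let $x$ choose $(a',t)$ in tree $t$. This serves $x,y$ for every $y\in X_{a'}$ that is typical for $a$. Indeed, $y$ makes the same choice, the point $z_{a'}$ is good for this slot, and $d(x,z_{a'})\le d(x,y)$.

Call a row *exceptional for $x$* if it was discarded in Lemma 6.2, or if $x$ is not typical for it. Each point has at most $2C$ exceptional rows. In every pair not yet served, the two points lie in different rows, and one of these rows is exceptional for the other point.

### 6.3 The Exceptional Pairs

Put $g=\lceil k^{2/3}\rceil$. Divide $[k]$ into at most $k^{1/3}+1$ intervals of length at most $g$. Since $|S(x)|\ge2k/q$, each point $x$ has a *home interval* containing at least $k^{2/3}/q$ elements of $S(x)$.

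A *bank* consists of $g$ trees, indexed by residues modulo $g$. In a bank, each point acts either as an owner or as a visitor.

- An owner in row $a$ chooses $(a,t)$ in tree $t\bmod g$, for every $t\in P_a$ in its home interval.
- A visitor $x$ considers each of its exceptional rows $a$ and each interval $J$. It finds the nearest $z\in X_a$ with home interval $J$, if there is one. It then picks $t\in S(z)\cap J$ whose residue it has not yet used, and chooses $(a,t)$ in tree $t\bmod g$.

The visitor never runs out of choices, because $2C(k^{1/3}+1)<k^{2/3}/q$. The bank serves each visitor $x$ with each owner $y$ in a row exceptional for $x$. To see this, take $J$ to be the home interval of $y$. Both points then choose the same slot, and $d(x,z)\le d(x,y)$.

Number the rows in binary, and create one bank for each bit position and each bit value. A point is an owner in that bank exactly when its row number has that value in that position. For any ordered pair of different rows, some bank makes the first row owners and the second row visitors. Thus $O(k^{2/3}\log k)$ extra trees serve all remaining pairs. This proves Theorem 1.3. $\square$
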